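# Sharp sampling laws for Coulomb gases, determinantal processes and Gaussian zeroes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how stably two basic families of repulsive point processes sample holomorphic sections of a positive line bundle, in every complex dimension $n$. For the $\beta$-ensemble with $N$ points and any fixed small amount of oversampling, the logarithm of the condition number has order $(\log N/\beta)^{1/(n+1)}$, up to a bounded term. The common zeroes of $n$ Gaussian sections obey the same law, with $\beta$ of order one. For the Coulomb gas on the sphere we find the exact asymptotics near the critical density: with oversampling ratio $1+\varepsilon$, where $\varepsilon\to0$ subpolynomially, the $L^p$ condition number is $\exp\big((p+o(1))\sqrt{\log N\log(1/\varepsilon)/\beta}\big)$. We deduce weighted sampling inequalities in the Fock space of $\mathbb C^n$, in particular for the Ginibre process at every supercritical intensity.

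## 1. Introduction

### 1.1. Statement of results

A sampling inequality compares the norm of a function with the norm of its values on a discrete set. Buckley, Marceca and Singer [BMS] proved that $d+o(d)$ zeroes of the Gaussian entire function (GEF) sample the polynomials of degree $d$ in the Fock space, with condition number at most $\exp(C\sqrt{\log d}\,(\log\log d)^6)$. They proposed determinantal processes, Coulomb gases and more general Gaussian zeroes as the next targets, and were also interested in settings where deterministic theory has little to offer. Their proof needs a perturbed lattice representation and canonical products in one variable. We treat all three classes, in any dimension, without either tool.

Let $X$ be a compact connected complex manifold of dimension $n$, and let $\mathcal L$ be a holomorphic line bundle with a smooth metric of positive curvature. The curvature defines a Kähler metric on $X$. Put $H_k=H^0(X,\mathcal L^k)$ and $N=\dim H_k\asymp k^n$. The model case is $X=\mathbb{CP}^n$, where $H_k$ consists of the polynomials of degree at most $k$ in $n$ variables, with pointwise norm $|f(w)|(1+|w|^2)^{-k/2}$. We use the rescaled distance and volume
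$$\rho=\sqrt k\,\operatorname{dist},\qquad \mu=k^n\operatorname{vol},$$
and consider two random sets $\mathcal Z\subset X$ of degree $k$.

* The **$\beta$-ensemble** $\{x_1,\dots,x_N\}$ has density proportional to $|D(x_1,\dots,x_N)|^\beta$, where $D=\det(s_i(x_j))$ for a basis $(s_i)$ of $H_k$. For $\beta=2$ it is the determinantal process of the Bergman kernel. On $\mathbb{CP}^1$ it is the Coulomb gas on the sphere, with density proportional to $\prod_{i<j}\|x_i-x_j\|^\beta$.
* The **Gaussian zeroes** are the common zeroes of $n$ independent standard Gaussian elements $F_1,\dots,F_n$ of $H_k\subset L^2(\mu)$. For this process we set $\beta=1$ in all statements.

Given $1\le p<\infty$ and $d<k$, let $\mathsf A,\mathsf B$ be the best constants in
$$\mathsf A\int_X|f|^p\,d\mu\le\sum_{x\in\mathcal Z}|f(x)|^p\le\mathsf B\int_X|f|^p\,d\mu,\qquad f\in H_d .$$
The condition number is $\kappa=\mathsf B/\mathsf A$.

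**Theorem 1.1.** *Let $\beta_0>0$. There are $c,C>0$, depending only on $X,\mathcal L,p,\beta_0$, with the following property. Let $k\ge C$ and $k/2\le d\le k-\sqrt k$. Let $\mathcal Z$ be the Gaussian zeroes, or the $\beta$-ensemble with any $\beta\ge\beta_0$. Put*
$$\varepsilon=1-\frac dk,\qquad \lambda=\log\frac1\varepsilon,\qquad T=\Big(\frac{\log k}{\beta}\Big)^{1/(n+1)}.$$
*Then, with probability at least $1-Ck^{-1/2}$,*
$$cT-C\le\log\kappa\le C\big(\lambda+\lambda^{n/(n+1)}T\big).$$

**Remark 1.2.**

(i) For fixed $\varepsilon$ the bounds match: $1+\log\kappa\asymp1+T$.

(ii) The critical ratio is $d/k=1$ for both processes. A $\beta$-ensemble has too few points when $d>k$. The Gaussian zeroes number about $n!\,N$, yet $F_1\in H_k$ vanishes on them.

(iii) If $\varepsilon=k^{-o(1)}$, then $\kappa=k^{o(1)}$, and the $\beta$-ensemble uses only $(1+O(\varepsilon))\dim H_d$ points. The corresponding result of [BMS] for the GEF assumes $\varepsilon\ge C/\log\log d$.

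Since $\beta$ may depend on $k$, the theorem locates the temperature at which uniform sampling sets in.

**Corollary 1.3.** *Let $d/k$ tend to a limit in $(1/2,1)$ and let $\beta=\beta_k\ge\beta_0$. The condition numbers of the $\beta$-ensembles are bounded in probability if and only if $\liminf\beta_k/\log k>0$.*

On the sphere we obtain the exact trade-off between oversampling and stability.

**Theorem 1.4.** *Fix $\beta>0$ and let $\mathcal Z$ be the Coulomb gas on the sphere. Suppose that $\varepsilon=1-d/k$ satisfies $\varepsilon\to0$ and $\varepsilon=k^{-o(1)}$. Then*
$$\frac{\log\kappa}{\sqrt{\log k\,\log(1/\varepsilon)}}\longrightarrow\frac p{\sqrt\beta}\qquad\text{in probability.}$$

Finally, let $\mathcal F^p$ be the space of entire functions on $\mathbb C^n$ with $\|f\|_p^p=\int|f(x)|^pe^{-p|x|^2/2}dx<\infty$.

**Theorem 1.5.** *Let $L>1$, and let $\mathcal Z\subset\mathbb C^n$ be one of the following:*

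1. *the Ginibre process, with kernel $(L/\pi)^ne^{L\langle x,y\rangle-L(|x|^2+|y|^2)/2}$;*
2. *for a fixed $\beta>0$, any subsequential limit in law of the $\beta$-ensembles of degree $\lceil Ld\rceil$ on $\mathbb{CP}^n$, in the coordinate $x=\sqrt d\,w$;*
3. *the common zeroes of $n$ independent GEFs with covariance $e^{L\langle x,y\rangle}$.*

*There is $C=C(n,p,L,\beta)$ such that for every $R\ge2$, with probability at least $1-1/R$,*
$$\|f\|_p^p\le\sum_{x\in\mathcal Z}e^{C(\log(|x|+R))^{1/(n+1)}}|f(x)|^pe^{-p|x|^2/2}\qquad\text{for all }f\in\mathcal F^p .$$

### 1.2. Background and related work

In one variable, sampling sets of the Fock space are described by their density [Se, SW]. In several variables density is necessary but not sufficient; see [GL].

The $\beta$-ensembles above were studied by Berman [Be]. At zero temperature they become Fekete points, which are sampling after any fixed oversampling [AO, LO]. Ameur and Romero [AR] proved this for planar Coulomb gases with $\beta\gtrsim\log N$. On the real line, the threshold $\beta\asymp\log N$ is studied in [AMR]. These works multiply the Lagrange formula by a peak function. At positive temperature they bound the Lagrange functions by resampling one particle, as in [CMMO]. Section 3 starts from these two ideas, which by themselves give only a power of $N$ when $\beta$ is fixed.

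For determinantal processes and Gaussian zeroes, qualitative uniqueness theorems are proved in [Gh, BQS, LZ]. The closest quantitative result is [BMS]. Its Theorem 1.1 treats case 3 of Theorem 1.5 for $n=1$, with a larger weight and a smaller exceptional probability. Whether determinantal sampling is more stable than independent sampling is also of interest in least-squares approximation; see [NM].

We do not treat gases whose droplet has an edge, and we do not identify the leading constant when $\varepsilon$ is fixed.

### 1.3. Technical overview

The main step is to bound $f$ near a point $z$ by a weighted sum of samples, with a constant $\Lambda_z$ satisfying $\mathbb P(\log\Lambda_z>t)\lesssim e^{-c\beta t^{n+1}}$.

If $f$ is large at $z$ and small on $\mathcal Z$, then $fg$ is small on $\mathcal Z$ for many $g\in H_{k-d}$. For $\beta$-ensembles we take the determinant of $m$ such products. Its leading Taylor coefficient is $f(z)^m$, and resampling $m$ particles at once controls its size. For Gaussian zeroes we use a residue formula on a random curve. A Kac–Rice estimate then provides a multiplier of low degree which compensates for the nearly degenerate zeroes.

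The lower bound in Theorem 1.1 comes from holes. Near the critical density the worst obstruction is instead a high peak of the potential. We create one by moving a few particles outwards, and a counting argument shows that such a peak must already be present.

### 1.4. Organization

Section 2 collects preliminaries. Sections 3 and 4 contain the local estimates, and Section 5 constructs holes. Theorems 1.1 and 1.5 are proved in Section 6, and Theorem 1.4 in Section 7.

## 2. Preliminaries

### 2.1. Notation

Constants $c,C$ depend only on $X,\mathcal L,p,\beta_0$, and $k$ is large. Balls $B_r(z)$ refer to $\rho$, and $\#W$ is the number of points of $\mathcal Z$ in $W$. In Sections 2–4 we assume only that
$$0<\varepsilon\le\tfrac12,\qquad 0\le d\le(1-\varepsilon)k,\qquad \lambda=\log(1/\varepsilon).$$
There $s$ is an integer with $1\le s\le c\varepsilon k$, and $m=\binom{n+s}n\asymp s^n$ is the number of multi-indices $j$ with $|j|\le s$. We have
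$$\sum_{|j|\le s}|j|=\frac{nsm}{n+1},\qquad \int e^{-c\varepsilon\rho(\cdot,z)^2}d\mu\le C\varepsilon^{-n}.$$

### 2.2. Peak sections

**Lemma 2.1.** *Each $z\in X$ is the centre of a holomorphic chart $w$, of uniform size and distortion, with $|w|\le\operatorname{dist}(\cdot,z)\le C|w|$ and with the following property. For $q\ge C(s+1)$ there is $u=u_{q,z}\in H_q$ with $|u(z)|=1$ and $|u|\ge ce^{-Cq|w|^2}$ on the chart. For $|j|\le s$, the section $w^ju$ extends to an element of $H_q$ satisfying*
$$|w^ju|\le C\,(C\operatorname{dist}(\cdot,z))^{|j|}e^{-cq\operatorname{dist}(\cdot,z)^2}.$$

*Proof.* Use normal coordinates and a normal frame at $z$. For large $a$, the peak section construction [Ti, Lemma 1.2] gives $\sigma,\tau_1,\dots,\tau_n\in H_a$ whose 1-jets at $z$ are those of $1$ and of the coordinates. After rescaling by $\sqrt a$, the section $\sigma$ converges in $L^2$ to the Gaussian model, uniformly in $z$. By Cauchy estimates, $\log|\sigma|$ is uniformly strictly concave on the rescaled unit ball, with a critical point at $z$, and $|\sigma|\le1-c$ elsewhere. Hence $|\sigma|\le e^{-c\operatorname{dist}^2}$ for $k_0\le a<2k_0$, if $k_0$ is a large constant.

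Take $\sigma,\tau$ of degree $k_0$ and set $w=c\tau/\sigma$. Write $q=bk_0+a$ with $k_0\le a<2k_0$, and put $u=\sigma^b\sigma'$, where $\sigma'$ is the peak section of degree $a$. Then $w^ju=c^{|j|}\tau^j\sigma^{b-|j|}\sigma'$, which gives the bounds. ∎

Let $U_r(z)=\{\max_i|w_i|<r/\sqrt k\}$, so that $B_r(z)\subset U_r(z)\subset B_{Cr}(z)$ for $r\le c\sqrt k$. Choose a frame of $\mathcal L$ with norm $e^{O(|w|^2)}$. On $U_r(z)$, the norm of a section of degree $O(k)$ and the modulus of the function representing it then agree up to a factor $e^{Cr^2}$. We use this repeatedly. In particular, subharmonicity gives
$$\sup_{B_1(z)}|f|^a\le C^{a+1}\int_{B_2(z)}|f|^a\,d\mu,\qquad a>0. \tag{2.1}$$

Put $\zeta=\sqrt{k/s}\,w$ and let $c\varepsilon k\le q\le k$. Since $(\rho\sqrt{\varepsilon/s})^{|j|}\le e^{\rho\sqrt{\varepsilon s}}$ for $|j|\le s$, Lemma 2.1 gives
$$|\zeta^ju|\le e^{Cs}\varepsilon^{-|j|/2}e^{-c\varepsilon\rho(\cdot,z)^2}\ \text{ on }X,\qquad |u|\ge e^{-Cs}\ \text{ on }U_{2\sqrt s}(z). \tag{2.2}$$

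### 2.3. Local sampling constants

Fix a small constant $c_0>0$. Let $\Lambda_z$ be the least constant such that
$$\sup_{B_1(z)}|f|\le\Lambda_z\sum_{x\in\mathcal Z}|f(x)|e^{-c_0\varepsilon\rho(x,z)^2},\qquad f\in H_d. \tag{2.3}$$
Let $\mathcal N$ be a maximal 1-separated subset of $X$; it has $O(k^n)$ points. Put $\Lambda=\max_{z\in\mathcal N}\Lambda_z$ and $M=\max_{z\in\mathcal N}\#B_1(z)$.

The weights in (2.3) have sum at most $CM\varepsilon^{-n}$ over $x\in\mathcal Z$, and at most $C\varepsilon^{-n}$ over $z\in\mathcal N$. Also $\mathsf B\le CM$ by (2.1). Applying Hölder's inequality to (2.3) and summing over $\mathcal N$, we get
$$\kappa\le(C\Lambda M\varepsilon^{-n})^p. \tag{2.4}$$

## 3. Local estimates for β-ensembles

For a set of indices $I$, let $D_I(y)$ be the determinant $D$ with the particles $x_I$ replaced by $y\in X^{|I|}$. Given $x_{I^c}$, the particles $x_I$ have density proportional to $|D_I|^\beta$.

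We begin with an overcrowding bound. The comparison of successive scales follows Thoma's argument for Coulomb gases [Th].

**Lemma 3.1.** *For $r\ge1$ and integers $b\ge Cr^{2n}$,*
$$\mathbb P(\#U_r(z)\ge b)\le Ce^{-c\beta b^{1+1/n}}.$$
*In particular, $\mathbb E\,2^{\#U_r(z)}\le e^{Cr^{2n}}$.*

*Proof.* Assume $C_1r^{2n}\le b\le N$ with $C_1$ large, so that $U_{2r}$ lies in the chart. If $|I|=b$, then $D_I$ is antisymmetric in $b$ points of $\mathbb C^n$. It therefore vanishes at the origin to order $\nu\ge cb^{1+1/n}$.

A holomorphic function $h$ vanishing to order $\nu$ at the centre of a polydisc $U$ satisfies $\int_U|h|^\beta\le2^{-\beta\nu}\int_{2U}|h|^\beta$. This follows from the subharmonicity of $\xi\mapsto|h(\xi y)/\xi^\nu|^\beta$. The metric contributes a factor $e^{C\beta br^2}$, which is absorbed when $C_1$ is large. Thus
$$\mathbb P(x_I\in U_r^b\mid x_{I^c})\le e^{-c\beta b^{1+1/n}}\,\mathbb P(x_I\in U_{2r}^b\mid x_{I^c}).$$
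Multiply by the indicator that fewer than $4^nb$ points of $x_{I^c}$ lie in $U_{2r}$, take expectations and sum over $I$. This gives
$$\mathbb P(\#U_r\ge b,\ \#U_{2r}<4^nb)\le2^{(4^n+1)b}e^{-c\beta b^{1+1/n}}.$$
The first factor is again absorbed. Now sum this estimate over the pairs $(2^lr,4^{nl}b)$ with $4^{nl}b\le N$. ∎

**Proposition 3.2.** *For the $\beta$-ensemble and $t>0$,*
$$\mathbb P\Big(\log\Lambda_z>t+\frac{n}{2n+2}\,s\lambda+C(s+\lambda)\Big)\le e^{-\beta mt}.$$

*Proof.* For $h_1,\dots,h_m\in H_k$, Lagrange interpolation and the Cauchy–Binet formula give
$$\det\big(h_a(y_b)\big)=\sum_{|I|=m}\det\big(h_a(x_i)\big)_{i\in I}\,\frac{D_I(y)}{D(x)}. \tag{3.1}$$
Let $f\in H_d$ and $z'\in B_1(z)$. Use the chart at $z'$, put $u=u_{k-d,z'}$, and apply (3.1) to $h_a=f\zeta^{j_a}u$. Here $j_1,\dots,j_m$ are the multi-indices with $|j|\le s$, ordered by degree.

We compare the Taylor coefficients of $\prod_b\zeta(y_b)^{j_b}$ on the two sides. On the left, this coefficient is the determinant of a triangular matrix whose diagonal entries all equal $(fu)(z')$. Its modulus is $|f(z')|^m$.

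On the right, put $W=U_{C\sqrt s}(z)$. By Cauchy's estimate and (2.1) in each variable, the coefficient of $D_I$ is at most $e^{Csm}\|D_I\|_{L^\beta(W^m)}$. Write $\psi=e^{-c_0\varepsilon\rho(\cdot,z)^2}$. By (2.2), if $c_0$ is small,
$$\big|\det\big(h_a(x_i)\big)_{i\in I}\big|\le m!\,e^{Csm}\varepsilon^{-nsm/(2n+2)}\prod_{i\in I}|f(x_i)|\psi(x_i)^2.$$
Define
$$Y=\max_{|I|=m}\frac{\|D_I\|_{L^\beta(W^m)}}{|D(x)|}\prod_{i\in I}\psi(x_i),$$
which depends on neither $f$ nor $z'$. For nonnegative $a_i$ we have $m!\sum_I\prod_{i\in I}a_i\le(\sum_ia_i)^m$. Taking $m$-th roots, we conclude that
$$\Lambda_z\le e^{Cs}\varepsilon^{-ns/(2n+2)}\,Y^{1/m}.$$

To estimate $\mathbb EY^\beta$, replace the maximum by a sum. The factor $|D(x)|^{-\beta}$ cancels the density of the ensemble, so
$$\mathbb EY^\beta\le\Big(\int\psi^\beta d\mu\Big)^m\sum_{|I|=m}\mathbb P(x_I\in W^m)\le(C\varepsilon^{-n})^m\,\mathbb E\,2^{\#W}.$$
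By Lemma 3.1, $\mathbb E\,2^{\#W}\le e^{Cm}$. Markov's inequality finishes the proof. ∎

## 4. Local estimates for Gaussian zeroes

The covariance of each $F_i$ is the Bergman kernel $K$ of $H_k\subset L^2(\mu)$. It satisfies (see [MM])
$$K(x,x)\asymp1,\qquad|K(x,y)|\le Ce^{-c\rho(x,y)}. \tag{4.1}$$
By Bertini's theorem, the divisors of the $F_i$ are almost surely smooth and meet transversally. Volumes and derivatives are measured in the rescaled metric. Put $F=(F_1,\dots,F_n)$, and $J(x)=|\det dF(x)|$ for $x\in\mathcal Z$.

**Lemma 4.1.** *Let $V_i=\{F_1=\dots=F_i=0\}$. For $l\ge1$,*
$$\big\|\operatorname{vol}(V_i\cap B_1(z))\big\|_{L^l(\mathbb P)}\le Cl^i.$$
*In particular, $\|\#B_1(z)\|_{L^l(\mathbb P)}\le Cl^n$.*

*Proof.* The Poincaré–Lelong formula on $V_{i-1}$, tested against a cutoff function, gives for $1\le r\le n$
$$\operatorname{vol}(V_i\cap B_r(z))\le C\int_{V_{i-1}\cap B_{r+1}(z)}\big(1+\big|\log|F_i|\big|\big).$$
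By (4.1), $\|\log|F_i(x)|\|_{L^l}\le Cl$. Condition on $V_{i-1}$, apply Minkowski's inequality, and iterate. ∎

Let $\Gamma_i$ be the curve on which all $F_l$ with $l\ne i$ vanish; if $n=1$, it is $X$. For $x\in\mathcal Z$, let $J_i(x)$ be the norm of the derivative of $F_i$ along $\Gamma_i$. The $i$-th column of $dF(x)^{-1}$ has length $1/J_i(x)$, so Hadamard's inequality gives
$$J\ge J_1\cdots J_n. \tag{4.2}$$
Put $q=\lfloor\varepsilon k/(4n)\rfloor$ and $u=u_{q,z}$.

**Lemma 4.2.** *For each $i$ there are a random polynomial $P_i$ of degree at most $s$, with coefficient vector of norm one, and a random variable $\Xi_i$ such that*
$$|P_i(\zeta)u^2|\le\Xi_iJ_i\ \text{ on }\mathcal Z,\qquad\|\Xi_i\|_{L^{2m}(\mathbb P)}\le e^{Cs\lambda}.$$

*Proof.* Let $\Xi_i^2$ be the least eigenvalue of the Hermitian form $P\mapsto\sum_{\mathcal Z}|P(\zeta)u^2|^2/J_i^2$, and let $P_i$ be a corresponding unit eigenvector. For $y\in X^m$ put $G(y)=\det((\zeta^ju^2)(y_a))$. The determinant of the form is at least $\Xi_i^{2m}$, so by Cauchy–Binet
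$$\Xi_i^{2m}\le\sum_{y\in\mathcal Z^m}|G(y)|^2\prod_aJ_i(y_a)^{-2}. \tag{4.3}$$

We claim that
$$|G(y)|^2\le e^{Cs\lambda m}\det\big(K(y_a,y_b)\big)\prod_a|u(y_a)|^2. \tag{4.4}$$
Let $g=\sum_a\xi_au_{k-q,y_a}$, with $\xi_a$ independent and uniform in the unit disc. Then $|g|\le Cm$ and $\mathbb P(|g(y_a)|<\delta)\le\delta^2$. So some choice of the $\xi_a$ gives $|g(y_a)|\ge1/(2\sqrt m)$ for all $a$. By (2.2), the sections $h_j=g\zeta^ju\in H_k$ satisfy $\|h_j\|_2\le e^{Cs\lambda}$. The reproducing property and the Cauchy–Schwarz inequality in $\bigwedge^mH_k$ give
$$|\det(h_j(y_a))|^2\le\det\big(K(y_a,y_b)\big)\prod_j\|h_j\|_2^2.$$
This proves (4.4).

By (4.4), only tuples with $\det(K(y_a,y_b))>0$ contribute to (4.3). Condition on $\Gamma_i$ and apply the Kac–Rice formula [AW, Chapter 6] to $F_i$ on this open subset of $\Gamma_i^m$. The Jacobian $\prod_aJ_i(y_a)^2$ cancels, leaving
$$\mathbb E[\Xi_i^{2m}\mid\Gamma_i]\le\int_{\Gamma_i^m}\frac{|G(y)|^2}{\pi^m\det(K(y_a,y_b))}\le e^{Cs\lambda m}\Big(\int_{\Gamma_i}|u|^2\Big)^m.$$
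By Lemma 4.1 and Minkowski's inequality, $\int_{\Gamma_i}|u|^2$ has $L^m(\mathbb P)$ norm at most $C\varepsilon^{-n}m^{n-1}\le e^{Cs\lambda}$. ∎

The next lemma is a quantitative form of the residue proof of the Cayley–Bacharach theorem. We use the following case of Skoda's division theorem [Sk]; see also [De, Chapter 11].

*Let $Q,E$ be Hermitian line bundles on $X$ with curvatures $i\Theta_E\ge(n-\frac12)i\Theta_Q$, and let $\tau=(\tau_1,\dots,\tau_n)\ne0$ be holomorphic sections of $Q$. If $g\in H^0(K_X\otimes Q\otimes E)$ and $I=\int|g|^2|\tau|^{-2n-1}<\infty$, then $g=\sum a_j\tau_j$ with holomorphic $a_j$ satisfying $\int|a|^2|\tau|^{-2n+1}\le(2n-1)I$.*

**Lemma 4.3.** *Let $y\in X$ and $S_y=\sup_X|F|e^{-c\varepsilon\rho(\cdot,y)^2}$. For $h\in H_{k'}$ with $k'\le(1-\varepsilon/2)k$,*
$$|h(y)|\le C\varepsilon^{-C}S_y^n\sum_{x\in\mathcal Z}\frac{|h(x)|}{J(x)}e^{-c\varepsilon\rho(x,y)^2}.$$

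*Proof.* Write $\rho=\rho(\cdot,y)$. The map $[F]:X\setminus\mathcal Z\to\mathbb{CP}^{n-1}$ is a submersion near $\mathcal Z$, hence on a dense open set. By Sard's theorem and continuity, we may assume that $y\notin\mathcal Z$ and that $[F(y)]$ is a regular value. After a unitary change of the $F_i$, which preserves $|F|$ and $J$, the point $y$ lies on the smooth compact curve $\Gamma=\{F_2=\dots=F_n=0\}$.

Choose $\tau_1,\dots,\tau_n\in H_{k_0}$ whose common zeroes are transversal and include $y$. Choose a section $\chi$ of fixed degree which has norm one at $y$ and vanishes at the other common zeroes. These choices can be made locally continuously in $y$, so by compactness the constants below are uniform. After multiplying $\tau$ by $\sqrt k$, we have
$$c|\chi|\rho\le|\tau|\le C\rho .$$

Multiplying $\chi^{n+1}$ by a peak section gives $v\in H_q$ with
$$|v(y)|=1,\qquad|v|\le C|\chi|^{n+1}e^{-c\varepsilon\rho^2}. \tag{4.5}$$
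Put $q'=k-k'-(n-1)q+nk_0\ge\varepsilon k/4$. In the same way, with one more factor of fixed degree, we obtain a section $v'$ of $K_X\otimes\mathcal L^{q'}$ satisfying (4.5).

For $i\ge2$ we have $|F_i|\le CS_y\rho$ on $B_1(y)$. Hence $\int|vF_i|^2|\tau|^{-2n-1}d\mu\le CS_y^2$. Skoda's theorem and (2.1) give
$$vF_i=\sum_ja_{ij}\tau_j,\qquad|a_{ij}|\le CS_y(1+\rho)^n .$$

Let $\nu_1,\dots,\nu_n$ be the signed maximal minors of the $(n-1)\times n$ matrix $(a_{ij})$, with $\nu_1=1$ if $n=1$. On $\Gamma$ this matrix annihilates $\tau$. By Cramer's rule, $\vartheta=\nu_j/\tau_j$ is therefore independent of $j$ and holomorphic on $\Gamma\setminus\{\tau=0\}$. Moreover $|\vartheta|=|\nu|/|\tau|$, so
$$|v'\vartheta|\le C\varepsilon^{-C}S_y^{n-1}\rho^{-1}e^{-c\varepsilon\rho^2}. \tag{4.6}$$
In particular, $v'\vartheta$ is holomorphic on $\Gamma\setminus\{y\}$.

By the choice of $q'$, the expression $hv'\vartheta/F_1$ is a meromorphic section of $K_X\otimes\mathcal L^{(n-1)k}$ on $\Gamma$. Division by $dF_2\wedge\dots\wedge dF_n$ turns it into a meromorphic 1-form on $\Gamma$, with poles only in $\mathcal Z\cup\{y\}$. At $x\in\mathcal Z$ its residue has modulus comparable to $|hv'\vartheta|(x)/J(x)$.

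At $y$, use $\tau$ as coordinates. There $v\,dF_i=\sum_ja_{ij}\,d\tau_j$. So, in suitable frames of unit norm at $y$,
$$\frac{d\tau_1\wedge\dots\wedge d\tau_n}{dF_2\wedge\dots\wedge dF_n}=\pm\frac{d\tau_j}{\nu_j(y)}$$
for any $j$ with $\nu_j(y)\ne0$. Such a $j$ exists because $dF_2,\dots,dF_n$ are independent at $y$. The factor $\nu_j(y)$ cancels against $\vartheta$, and the residue at $y$ has modulus comparable to $|h(y)|/|F(y)|$.

The residues sum to zero. The lemma follows from (4.6) and the bound $|F(y)|\le CS_y\rho(x,y)$, which holds for $x\in\mathcal Z$ by the Schwarz lemma. ∎

**Proposition 4.4.** *For the Gaussian zeroes and $t>0$,*
$$\mathbb P(\log\Lambda_z>t+Cs\lambda)\le e^{-mt/n}.$$

*Proof.* Let $S=\sup_X|F|e^{-c\varepsilon\rho(\cdot,z)^2}$, with $c$ half the constant in the definition of $S_y$. Then $S_y\le e^{Cs}S$ for $y\in U_{2\sqrt s}(z)$. By (2.1) and Minkowski's inequality, $\|S\|_{L^{2m}}\le C\sqrt m\,\varepsilon^{-n}$.

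Let $f\in H_d$ and apply Lemma 4.3 to $h=f\prod_i(P_i(\zeta)u^2)$. By (4.2), Lemma 4.2 and (2.2),
$$\sup_{U_{2\sqrt s}(z)}\Big|f\prod_iP_i(\zeta)\Big|\le e^{Cs\lambda}S^n\prod_i\Xi_i\sum_{x\in\mathcal Z}|f(x)|e^{-c_0\varepsilon\rho(x,z)^2}.$$

It remains to remove the factors $P_i$. Given a point of $B_1(z)$, average $\log|f|$ over the unit torus in $\zeta$ centred there. The translate of $P_i$ to this centre has a coefficient of modulus at least $e^{-Cs}$. By Mahler's inequality [Ma], every coefficient is at most $2^{ns}$ times the geometric mean on the torus. So the average of $\log|P_i|$ is at least $-Cs$, and plurisubharmonicity gives
$$\Lambda_z\le e^{Cs\lambda}S^n\prod_i\Xi_i.$$
Hölder's inequality yields $\mathbb E\Lambda_z^{m/n}\le e^{Cs\lambda m}$, and we conclude by Markov's inequality. ∎

## 5. Holes

**Lemma 5.1.** *Suppose that $T\ge C$. For either process, with probability at least $1-Ck^{-1/2}$, some ball of radius $c\sqrt T$ contains no point of $\mathcal Z$.*

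*Proof for the $\beta$-ensemble.* Let $r=c_1\sqrt T\ge1$, with $c_1$ small. Choose $Q\ge ck^n/r^{2n}$ points $z_a$ with disjoint polydiscs $U_{2r}(z_a)$. In any configuration, at least half of these polydiscs contain at most $b=2N/Q\le Cr^{2n}$ particles.

Let $E$ be the event that no $U_r(z_a)$ is empty, and put $E_a=E\cap\{\#U_{2r}(z_a)\le b\}$. Let $E_a'$ be the event that $U_r(z_a)$ is the only empty one. The events $E_a'$ are disjoint.

By subharmonicity, every $h\in H_k$ satisfies
$$\int_{U_r}|h|^\beta d\mu\le e^{C\beta r^2}\int_{U_{2r}\setminus U_r}|h|^\beta d\mu .$$
Split $E_a$ according to the set $I$ of particles in $U_r(z_a)$, and apply this inequality to each variable of $D_I$. The resulting configurations lie in $E_a'$, and each arises from at most $2^b$ sets $I$. Hence
$$\mathbb P(E_a)\le2^be^{C\beta r^2b}\,\mathbb P(E_a')\le k^{1/4}\,\mathbb P(E_a')$$
if $c_1$ is small. Summing over $a$ gives $\frac Q2\mathbb P(E)\le k^{1/4}$. ∎

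*Proof for the Gaussian zeroes.* Let $s=\lfloor c_1T\rfloor$ and $m=\binom{n+s}{n}$. Expand $F_1=\sum a_j\zeta^j$ at a point $z$. The covariance of the jet $(a_j)_{|j|\le s}$ lies between $e^{-Cs}I$ and $e^{Cs}I$. The upper bound is Cauchy's estimate. For the lower bound, (2.2) with $\varepsilon=1/2$ shows that every unit jet is attained by a section $P(\zeta)u_{k,z}$ of norm at most $e^{Cs}$.

Consequently, for $\theta=e^{-Cs}$ and $c_1$ small, the event
$$\theta\le|a_0|\le2\theta,\qquad|a_j|\le\frac{\theta}{4m}\quad(0<|j|\le s) \tag{5.1}$$
has probability at least $e^{-Csm}\ge k^{-1/8}$.

Take $\lceil k^{1/4}\rceil$ points at mutual $\rho$-distance at least $k^{1/4}$. By (4.1), the covariances between their jets are $O(e^{-ck^{1/4}})$. So the joint law of the jets is within $O(1/k)$ of the product law in total variation. Thus (5.1) holds at one of these points $z$ with probability $1-O(1/k)$.

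By (2.1) and a union bound, $\sup|F_1|\le\log k\le e^s$ with probability $1-O(1/k)$. In that case $|a_j|\le e^{Cs}$ for all $j$, so $\sum_{|j|>s}|a_j|\delta^{|j|}\le\theta/4$ for a small constant $\delta$. Together with (5.1), this shows that $F_1$ has no zero in $U_{\delta\sqrt s}(z)$. ∎

## 6. Proofs of Theorems 1.1 and 1.5

By Lemmas 3.1 and 4.1, both processes satisfy
$$\mathbb P\big(\#B_1(z)>C(1+t)^n\big)\le Ce^{-\beta t},\qquad t>0. \tag{6.1}$$

*Proof of Theorem 1.1.* Apply Proposition 3.2 or 4.4 with
$$s=\lceil T\lambda^{-1/(n+1)}\rceil,\qquad t=CT^{n+1}/s^n.$$
Together with (6.1) and a union bound over $\mathcal N$, this gives
$$\log\Lambda\le C(\lambda+\lambda^{n/(n+1)}T),\qquad M\le C(1+T^{n+1})^n$$
with probability $1-O(1/k)$. The upper bound follows from (2.4).

The lower bound is trivial when $T\le C$. Otherwise let $z$ be the centre of the hole from Lemma 5.1. Since $d\ge k/2$, the section $u_{d,z}$ has norm comparable to $1$ and is bounded by $Ce^{-c\rho(\cdot,z)^2}$. Hence $\mathsf A\le CMe^{-cT}$. A peak section centred at a unit ball containing $M$ points gives $\mathsf B\ge cM$. ∎

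*Proof of Theorem 1.5.* In each case $\mathcal Z$ is a limit in law of processes of degree $k=\lceil Ld\rceil$ on $\mathbb{CP}^n$. In case 1 the correlation kernels converge. In case 3 the Gaussian polynomials converge locally uniformly to GEFs, whose common zeroes are almost surely nondegenerate.

Fix $z\in\mathbb C^n$ and $\varepsilon=\min(1/2,1-1/L)$. Propositions 3.2 and 4.4, with $s$ a small multiple of $t$, give
$$\limsup_{k\to\infty}\mathbb P(\log\Lambda_z>t)\le Ce^{-ct^{n+1}}.$$
Passing to a subsequence and using Skorokhod's theorem, we may assume that the configurations and the constants $\Lambda_z$ converge almost surely.

For a fixed polynomial $f$, the norms $|f(x)|(1+|x|^2/d)^{-d/2}$ are uniformly bounded and converge locally uniformly to $f^*(x)=|f(x)|e^{-|x|^2/2}$. By (6.1), the distant points contribute uniformly little to the expectation of the sum in (2.3). In the limit we obtain
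$$\sup_{|y-z|<c}f^*(y)\le\Lambda_z\sum_{x\in\mathcal Z}f^*(x)e^{-c|x-z|^2},\qquad\mathbb P(\log\Lambda_z>t)\le Ce^{-ct^{n+1}}.$$
The bound (6.1) also passes to the limit. The displayed inequality extends to all $f\in\mathcal F^p$, since polynomials are dense and $\sup f^*\le C\|f\|_p$.

Let $z$ run over a fine lattice. By a union bound, with probability at least $1-1/R$, both $\Lambda_z$ and $\sum_xe^{-c|x-z|^2}$ are at most $\exp\big(C(\log(|z|+R))^{1/(n+1)}\big)$ at every lattice point. Apply Hölder's inequality and sum over $z$. The exponent is a Lipschitz function of $z$, so summation against $e^{-c|x-z|^2}$ replaces $z$ by $x$ at the cost of a constant. ∎

## 7. Proof of Theorem 1.4

Here $n=1$, $N=k+1$, $\lambda\to\infty$ and $\lambda=o(\log k)$. Constants may depend on $\beta$. Put $t_*=\sqrt{\lambda\log k/\beta}$ and fix a small $\eta>0$.

For the upper bound, apply Proposition 3.2 with $s=\lceil2t_*/\lambda\rceil$ and $t=(1+\eta)\log k/(\beta s)$. Then $t\le(1+\eta)t_*/2$, $s\lambda/4\sim t_*/2$ and $s+\lambda=o(t_*)$. A union bound, (6.1) and (2.4) give $\log\kappa\le(1+\eta)pt_*$ with probability tending to one.

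For the lower bound, replace $\rho$ by the equivalent rescaled chordal distance. Then $\rho(\cdot,x)$ is the norm of a section of $\mathcal L$. Put
$$P(x)=\prod_i\rho(x,x_i),\qquad P_i=\prod_{j\ne i}\rho(x_i,x_j).$$
Cauchy's estimate gives $P_i\le C\sup_{B_1(x_i)}P$. The Lagrange sections $\ell_i\in H_k$ satisfy $|\ell_i(x)|=P(x)/(\rho(x,x_i)P_i)$.

From now on let
$$m=\lfloor2(1-\eta)t_*/\lambda\rfloor,\qquad R=\sqrt{m/\varepsilon},\qquad r=C_1\lambda\sqrt m,$$
with $C_1$ large. Then $m\to\infty$, $r=o(R)$, $R=k^{o(1)}$ and $m+\log R=o(m\lambda)$. We call $z$ a **$(t,\gamma)$-peak** if there is $y\in B_r(z)$ such that
$$P(x)\le P(y)\exp\big(-t+\gamma(\rho(x,z)-R)^2\big)\qquad\text{for all }x\in X.$$

**Part 1. A peak forces a large condition number.** Apply Proposition 3.2 to the space $H_{k-d}$, with $1/2$ in place of $\varepsilon$. With probability tending to one, $M\le C\log k$ and
$$|g(y')|\le e^{C\sqrt{\log k}}\sum_i|g(x_i)|e^{-4\gamma\rho(x_i,y')^2}\qquad(g\in H_{k-d},\ y'\in X), \tag{7.1}$$
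where $\gamma>0$ is a small constant. Assume this, and let $z$ be a $(t,\gamma)$-peak with associated point $y$.

Fix unit vectors in the fibres. For $f\in H_d$ we have $|f(y)|\le C\mathsf A^{-1/p}\sum_i|f(x_i)|$. By the Hahn–Banach theorem, $f(y)=\sum_ia_if(x_i)$ on $H_d$ for some coefficients with $|a_i|\le C\mathsf A^{-1/p}$.

The coefficient vectors representing evaluation at $y$ form an affine space of dimension $k-d$. By Lagrange's formula for $fg$, this space contains $(g(x_i)\ell_i(y))_i$ whenever $g\in H_{k-d}$ and $g(y)=1$. Since $y\notin\mathcal Z$, these vectors also form an affine space of dimension $k-d$. Therefore $a_i=g(x_i)\ell_i(y)$ for one such $g$.

Let $y'\in\partial B_R(z)$. Then $|\rho(x_i,z)-R|\le\rho(x_i,y')$, and the peak property gives
$$|g(x_i)|=\frac{|a_i|\rho(y,x_i)P_i}{P(y)}\le C\mathsf A^{-1/p}e^{-t}\big(R+\rho(x_i,y')\big)e^{2\gamma\rho(x_i,y')^2}.$$
By (7.1), $|g|\le\mathsf A^{-1/p}e^{-t+o(t_*)}$ on $\partial B_R(z)$. As $g$ has degree $\varepsilon k$, the maximum principle gives
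$$1=|g(y)|\le e^{C\varepsilon R^2}\max_{\partial B_R(z)}|g|.$$
Since $\varepsilon R^2=m=o(t_*)$ and $\mathsf B\ge c$, we conclude that
$$\log\kappa\ge pt-o(t_*). \tag{7.2}$$

**Part 2. Typical centres.** Call $z$ *good* if the following conditions hold.

(i) $\#B_{2R}(z)\le R^3$.

(ii) The ball $B_r(z)$ contains $m$ particles which are 1-separated. The annulus $B_R(z)\setminus B_{R/2}(z)$ contains $m$ particles which are $c\varepsilon^{-1/2}$-separated.

(iii) $|\ell_i(x)|\le(R+\rho(x,z))^C$ for all $x\in X$ and all $x_i\in B_R(z)$.

We show that a given $z$ is good with probability tending to one. The intensity is constant by rotation invariance, so (i) follows from Markov's inequality.

For (ii), apply (2.3) with $\varepsilon=1/2$ to $u_{\lfloor k/2\rfloor,z'}$. This gives $1\le C\Lambda_{z'}\sum_xe^{-c\rho(x,z')^2}$, where $\Lambda_{z'}$ is tight by Proposition 3.2. The expected contribution to the sum from outside $B_\lambda(z')$ tends to zero. Hence a given ball of radius $\lambda$ is empty with probability $o(1)$. Place $2m$ suitably separated balls of this radius in each of the two regions. By Markov's inequality, at least $m$ in each region are occupied with probability tending to one.

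For (iii), let $\psi=(R+\rho(\cdot,z))^{-5}$. Resampling one particle gives
$$\mathbb E\sum_{x_i\in B_R(z)}\int|\ell_i|^\beta\psi\,d\mu=\mu(B_R(z))\,\mathbb E\sum_i\psi(x_i)\le C/R.$$
Now use Markov's inequality and (2.1).

**Part 3. Creating a peak.** Let $z$ be good. Let $x_I$ be the $m$ inner particles in (ii), and fix $i_0\in I$. By (iii), $P(x)\le P_i(R+\rho(x,z))^C$ for all $x_i\in B_R(z)$. In particular, these numbers $P_i$ agree up to a factor $R^C$.

By (iii) and Cauchy's estimate, $|\ell_i|\ge1/2$ on $B_{2\delta}(x_i)$ for such $i$, where $\delta=R^{-C}$. Hence $P\ge R^{-C}P_{i_0}$ on $B_{2\delta}(x_i)\setminus B_\delta(x_i)$. Let $\mathcal Y$ be the product of these small annuli around the $m$ outer particles in (ii). Then $\mu^m(\mathcal Y)\ge R^{-Cm}$.

Move $x_I$ to a point $(y_1,\dots,y_m)\in\mathcal Y$. Denote the new configuration by $\tilde x$ and the corresponding product by $\tilde P$.

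We need an elementary packing bound. If $m$ points are $b$-separated, the $j$-th nearest to any given point is at distance at least $cb\sqrt j$ for $j\ge2$. So the product of all distances but the smallest is at least $(cb\sqrt m)^{m-1}$. This gives
$$\begin{aligned}\frac{|D(\tilde x)|}{|D(x)|}&=\frac{\prod_jP(y_j)}{\prod_{i\in I}P_i}\cdot\frac{\prod_{i<i'\in I}\rho(x_i,x_{i'})\prod_{j<j'}\rho(y_j,y_{j'})}{\prod_{i\in I}\prod_j\rho(x_i,y_j)}\\&\ge R^{-Cm}\Big(\frac{c\sqrt m}R\Big)^{m^2/2}=e^{-(1+o(1))m^2\lambda/4}.\end{aligned} \tag{7.3}$$

At the vacated point $x_{i_0}$ we have
$$\tilde P(x_{i_0})\ge P_{i_0}(cR/r)^m=P_{i_0}e^{(1-\eta+o(1))t_*}.$$
If $\rho(x,z)\ge R/2$, then
$$\tilde P(x)\le C^mP(x)\le C^mP_{i_0}(R+\rho(x,z))^C.$$
If $\rho(x,z)<R/2$, use (iii) for the particle of $x_I$ nearest to $x$, and the packing bound for the others. This gives $\tilde P(x)\le P_{i_0}e^{Cm\lambda}$, and $m\lambda=o(R^2)$.

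These three estimates show that $z$ is a $(t_2,\gamma/2)$-peak of $\tilde x$, where $t_2=(1-2\eta)t_*$.

**Part 4. A peak is already present.** Put $t_1=(1-3\eta)t_*$. Choose $Q=k^{1-o(1)}$ centres $z_a$ at mutual distance at least $C_2R$, with $C_2$ large. Define the following events:

* $E$: at least half of the centres are good, and none is a $(t_1,\gamma)$-peak;
* $E_a$: $E$ holds and $z_a$ is good;
* $E_a'$: $z_a$ is the only centre which is a $(t_2,\gamma/2)$-peak, and $\#B_{2R}(z_a)\le R^3$.

The events $E_a'$ are disjoint. We claim that the move of Part 3 at $z_a$ takes $E_a$ into $E_a'$.

Suppose that another centre $z_b$ were a $(t_2,\gamma/2)$-peak of $\tilde x$. Outside $B_{4R}(z_a)$ we have $C^{-m}\le P/\tilde P\le C^m$. So the peak inequality at $z_b$ holds there for $P$, with $t_2-Cm\ge t_1$ in place of $t_2$. The maximum principle extends it to $B_{4R}(z_a)$ at the cost of a factor $e^{CR^2}$. With $\varrho=\rho(z_a,z_b)\ge C_2R$, we have
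$$CR^2+\tfrac\gamma2(\varrho+3R)^2\le\gamma(\varrho-5R)^2 .$$
Thus $z_b$ would be a $(t_1,\gamma)$-peak of $x$, contrary to $x\in E$. This proves the claim.

Let $\pi$ be the density of the gas. We have $\beta m^2\lambda/4\le(1-\eta)^2\log k$ and $R^{Cm}=k^{o(1)}$. Averaging the $\beta$-th power of (7.3) over $\mathcal Y$, we obtain for $x\in E_a$
$$\pi(x)\le k^{(1-\eta)^2+o(1)}\sum_{|I|=m}\mathbf 1_{\{x_I\in B_r(z_a)^m\}}\int_{B_{2R}(z_a)^m}(\mathbf 1_{E_a'}\pi)(x_{I^c},y)\,d\mu^m(y).$$
Integrate in $x$. The variables $x_I$ contribute $\mu(B_r)^m\le R^{Cm}$, and each configuration in $E_a'$ is counted at most $R^{3m}$ times. Hence $\mathbb P(E_a)\le k^{1-\eta}\mathbb P(E_a')$ for large $k$. Summing over $a$ gives $\frac Q2\mathbb P(E)\le k^{1-\eta}$, so $\mathbb P(E)\to0$.

By Part 2 and Markov's inequality, at least half of the centres are good with probability tending to one. Therefore a $(t_1,\gamma)$-peak exists with probability tending to one. By (7.2), $\log\kappa\ge(1-4\eta)pt_*$. Since $\eta$ is arbitrary, the theorem follows. ∎
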